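\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\CHH}{\textrm{$C$-$\mathrm{HH}$}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\PCM}{\mathrm{PCM}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\ts}{\ensuremath{\Box\hspace{-0.9mm}\Box}}

\begin{document}

\title{A short proof of the classification of finite
connected-homomorphism-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is called $\CHH$ when each homomorphism into it from one of its
finite connected induced subgraphs is the restriction of an endomorphism.
Lockett determined the finite graphs with this property. We give a short
elementary proof of this classification, which treats connected and
disconnected graphs together and relies on no earlier result about homogeneity.
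\end{abstract}

\section{Introduction}\label{secintro}

This note concerns a variant of homogeneity for finite graphs. Homogeneity,
which goes back to Fra\"iss\'e \cite{fr}, asks that isomorphisms between finite
induced substructures be restrictions of automorphisms. Gardiner determined
the finite graphs with this property \cite{gar}, and then those for which it
holds on connected subgraphs \cite{gar78}. The connected version was later
settled for countable graphs by Gray and Macpherson \cite{gm}, and for
countable digraphs by Hamann \cite{ham}.

Cameron and Ne\v{s}et\v{r}il \cite{cn} asked instead that homomorphisms extend
to endomorphisms. They showed that the only finite graphs with this property,
called $\HH$, are disjoint unions of complete graphs of equal size. Lockett
\cite{lo} combined the two variations: a graph $G$ is $\CHH$ if, for each finite
connected induced subgraph $A$, all homomorphisms $A\to G$ extend to
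homomorphisms $G\to G$. Our aim is to reprove the main result of \cite{lo},
the classification of the finite $\CHH$ graphs.

The statement involves the following graphs. For $n\ge2$, a connected graph is
\emph{$K_n$-treelike} if all its blocks are copies of $K_n$; that is, it is
glued together from copies of $K_n$ at single vertices, with no new cycles
being formed. The \emph{two-squares} graph $\ts$ is a $6$-cycle together with
an edge between two opposite vertices. For $n\ge3$, the \emph{crown} $\Cr_n$
is the bipartite graph with parts $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$
whose edges are the $x_iy_j$ with $i\ne j$. (In \cite{lo} it is called the
bipartite complement of a perfect matching, and written
$\overline{L(K_{2,n})}$.) A \emph{$\PCM(n)$ graph} is a connected bipartite
graph whose parts can be listed as $\{z_1,\dots,z_m\}$ and $\{w_1,\dots,w_n\}$,
with $2\le m\le n$, so that no $z_iw_i$ is an edge. For example, $\Cr_n$ is one.
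A graph is \emph{$\PCM(n)$-free} if no induced subgraph is a $\PCM(n)$ graph.

For connected graphs the classification reads as follows.

\begin{thm}[Lockett {\cite[Theorem 2]{lo}}]\label{conn}
The finite connected $\CHH$ graphs are precisely:
\begin{enumerate}
\item[(i)] $K_1$;
\item[(ii)] the $K_n$-treelike graphs, $n\ge2$;
\item[(iii)] the connected graphs with no induced $\ts$ whose induced cycles
all have length $4$;
\item[(iv)] the connected bipartite graphs in which each part has a common
neighbour;
\item[(v)] the crowns $\Cr_n$, $n\ge3$.
\end{enumerate}
\end{thm}

The general statement also says which of these can occur side by side.

\begin{thm}[Lockett {\cite[Theorem 3]{lo}}]\label{main}
A finite graph $G$ is $\CHH$ if and only if either
\begin{enumerate}
\item[(a)] $G$ has no edges,
\end{enumerate}
or $G$ has no isolated vertices and satisfies one of the following:
\begin{enumerate}
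\item[(b)] for some $n\ge3$, all components are $K_n$-treelike;
\item[(c)] there is no induced $\ts$, and all induced cycles have length $4$;
\item[(d)] $G$ is bipartite, and each part of each component has a common
neighbour;
\item[(e)] for some $n\ge3$, at least one component is a copy of $\Cr_n$, and
each component that is not such a copy is bipartite, is $\PCM(n)$-free, and has
a common neighbour for each of its parts.
\end{enumerate}
\end{thm}

The exclusion of isolated vertices from (c) is needed; in \cite{lo} it is made
at the start of Section~6 rather than in the statement. The statement there
also asks that the components be $\CHH$, which is automatic by
Theorem~\ref{conn}.

The proof in \cite{lo} is the only earlier one we know. It obtains
Theorem~\ref{conn} by applying the Cameron--Ne\v{s}et\v{r}il classification to
neighbourhoods, and then Theorem~\ref{main} by deciding which pairs of connected
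examples are compatible. We prove Theorem~\ref{main} directly. The savings come
from four arguments.
\begin{itemize}
\item One greedy colouring shows that if there are triangles then every largest
clique is a block (Lemma~\ref{block}). This replaces the
Cameron--Ne\v{s}et\v{r}il theorem, the analysis of neighbourhoods and the use
of cores.
\item In the main bipartite case, a minimal set with no common neighbour is a
whole part of a crown component (Lemma~\ref{crown}). This removes a counting
argument and all comparisons between the maximum degrees of components.
\item Family (c) is verified by an extremal choice, in place of an induction
over subsets (Lemma~\ref{squares}).
\item The non-edges of a $\PCM(n)$ subgraph are written down by a cyclic shift
(Lemma~\ref{pcm}), rather than maintained and reassigned during an algorithm.
\end{itemize}

Several ingredients are taken from \cite{lo}, and are proved again here. They
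are the standard method of one-point extensions and the way it is applied to
the listed families; the folding of paths in Lemma~\ref{fold}; the crown and
the map used in Lemma~\ref{crown} (see \cite[Lemma 22]{lo}); and both the growth
of a $\PCM(n)$ graph from a vertex of largest degree and its map into $\Cr_n$
(see \cite[Lemma 28]{lo}).

Section~\ref{secprelim} fixes notation and gives the extension criterion.
Section~\ref{secCHH} proves the two theorems, and Section~\ref{secPCM} notes a
by-product, an easy test for being $\PCM(n)$-free.

\section{Preliminaries}\label{secprelim}

\subsection{Graph theory}

Graphs are finite and simple, and undefined terms are as in \cite{di}. We
identify a set of vertices with the subgraph it induces. We write $u\sim v$ for
adjacency and $N(v)$ for the set of neighbours of $v$. A \emph{common neighbour}
of a set $S$ is a vertex $v$ with $S\subseteq N(v)$. A \emph{block} is a maximal
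connected subgraph with no cutvertex of its own; each cycle and each clique lies
in a block. By a \emph{part} of a bipartite graph we always mean one of the two
colour classes of a single component.

\subsection{Graph homomorphisms}

A homomorphism is a map on vertices that sends edges to edges. It is injective
on cliques. Between bipartite graphs it sends each part into a part, because it
sends even walks to even walks.

\begin{lem}\label{ext}
A graph $G$ is $\CHH$ if and only if it has the following property.
\begin{enumerate}
\item[$(*)$] If $A\subseteq G$ is connected, $\phi:A\to G$ is a homomorphism,
$v\in G\setminus A$, and $S=N(v)\cap A$ is nonempty, then $\phi(S)$ has a common
neighbour in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
An endomorphism extending $\phi$ sends $v$ to a common neighbour of $\phi(S)$.
Conversely, $(*)$ lets us extend $\phi$ to the connected set $A\cup\{v\}$ by
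sending $v$ to such a neighbour. Repeat until the domain is a whole component,
and use the identity on the other components.
\end{proof}

\section{The class $\CHH$}\label{secCHH}

An edgeless graph is clearly $\CHH$. A graph with both an edge and an isolated
vertex is not, since the map sending one end of the edge to the isolated vertex
has no extension. So throughout this section $G$ has no isolated vertices, and
we must show that $(*)$ holds exactly when one of (b)--(e) does.

\subsection{Verifying the examples}

When checking $(*)$ we let $A,\phi,v,S$ be as in its statement.

\begin{lem}\label{tree}
If $G$ satisfies (b), then $G$ is $\CHH$.
\end{lem}

\begin{proof}
Any two vertices of $S$ are joined by a path in $A$, which forms a cycle with
$v$. So they lie in a common block, and are adjacent. Thus $S\cup\{v\}$ is a
clique, and $|S|<n$. The clique $\phi(S)$ is therefore a proper subset of a
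block $K_n$, and has a common neighbour there.
\end{proof}

\begin{lem}\label{squares}
If $G$ satisfies (c), then $G$ is $\CHH$.
\end{lem}

\begin{proof}
A shortest odd cycle would be induced, so $G$ is bipartite. As there are no
isolated vertices, we may assume that $|S|\ge2$. Choose $a\in A$ with as many
neighbours in $S$ as possible; it has at least one, since $A$ is connected.
If $S\subseteq N(a)$, then $\phi(a)$ is a common neighbour of $\phi(S)$.

Otherwise take a shortest path in $A$ from $S\cap N(a)$ to $S\setminus N(a)$.
It has no inner vertex in $S$, so it forms an induced cycle with $v$. Hence it
has the form $tbs$, where $t\in S\cap N(a)$ and $s\in S\setminus N(a)$. Since
$s$ is adjacent to $b$ but not to $a$, the choice of $a$ gives some $r\in S$
adjacent to $a$ but not to $b$. Now $\{r,t,s\}$ and $\{a,v,b\}$ are the parts of
an induced $\ts$, a contradiction.
\end{proof}

For the remaining families we need a way to find $\PCM(n)$ graphs.

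\begin{lem}\label{pcm}
Let $H$ be a connected bipartite graph with parts $Z,W$, where $|W|\ge n\ge3$.
If $W$ has no common neighbour in $H$, then $H$ has an induced $\PCM(n)$
subgraph.
\end{lem}

\begin{proof}
Let $z_1$ have the largest degree among the vertices of $Z$. Given
$z_1,\dots,z_i$, put $W_i=N(z_1)\cup\dots\cup N(z_i)$. If $W_i\ne W$, then by
connectivity we can choose $z_{i+1}\in Z$ with one neighbour in $W_i$ and another
neighbour $w_{i+1}\notin W_i$. Since $W_1\ne W$ and $|W|\ge n$, we can continue
up to the first $m\ge2$ with $|W_m|\ge n$.

The vertex $z_m$ has degree at most $|W_1|$ and has a neighbour outside $W_1$,
so it has a non-neighbour $w_1\in W_1$. Then
\[
z_1w_2,\quad z_2w_3,\quad\dots,\quad z_{m-1}w_m,\quad z_mw_1
\]
are pairwise disjoint non-edges. If $m>2$, let $U=W_{m-1}\cup\{w_m\}$. If $m=2$,
let $U$ consist of $w_1$, $w_2$ and one common neighbour of $z_1,z_2$. In both
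cases $|U|\le n$, the set $U$ contains $w_1,\dots,w_m$, and
$\{z_1,\dots,z_m\}\cup U$ is connected. Enlarging $U$ to an $n$-subset of $W_m$
preserves connectivity, and gives a $\PCM(n)$ graph.
\end{proof}

\begin{lem}\label{de}
If $G$ satisfies (d) or (e), then $G$ is $\CHH$.
\end{lem}

\begin{proof}
The set $S$ lies in a part $W$ of $A$, so $\phi(S)$ lies in a part of $G$.
Suppose that $\phi(S)$ has no common neighbour. Then (e) holds and $\phi(S)$ is
a whole part of a copy of $\Cr_n$, so $|W|\ge|S|\ge n$. In particular $v$ has
degree at least $n$. Its component is thus not a copy of $\Cr_n$, and so is
$\PCM(n)$-free. By Lemma~\ref{pcm}, applied to $A$, the set $W$ has a common
neighbour $a\in A$. But then $\phi(a)$ is a common neighbour of $\phi(S)$.
\end{proof}

\subsection{Completeness of the list}

Now assume that $G$ is $\CHH$. We separate two cases, according to whether $G$
contains a triangle.

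\begin{lem}\label{block}
If $G$ contains a triangle, then $G$ satisfies (b).
\end{lem}

\begin{proof}
Let $n\ge3$ be the largest size of a clique. An edge of an $n$-clique can be
mapped to any edge of $G$, and extending this map shows that every edge lies in
an $n$-clique. So it suffices to prove that each $n$-clique $K$ is a block.

If $K$ is properly contained in a block, then there is a path $xp_1\dots p_ky$
with $k\ge1$, distinct ends $x,y\in K$, and all $p_i\notin K$. Choose such a
path, over all $x,y$, with $k$ least, and consider the connected set
\[
A=(K\setminus\{x\})\cup\{p_1,\dots,p_k\}.
\]
For $i\ge2$, the only neighbours of $p_i$ in $A$ are its two neighbours on the
path. Indeed, a chord $p_ip_j$ would shorten the path, and a further neighbour
$z\in K\setminus\{x\}$ would give the shorter path $xp_1\dots p_iz$ if $i<k$, or
$zp_ky$ if $i=k$.

Define a homomorphism $\phi:A\to K$ as follows. Fix $K\setminus\{x\}$ pointwise
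and send $p_1$ to $x$. Then send each of $p_2,\dots,p_k$ in turn to a vertex of
$K$ not already assigned to one of its two neighbours, which is possible as
$n\ge3$. Now $\phi(N(x)\cap A)=K$. By $(*)$, $K$ has a common neighbour,
contrary to the choice of $n$.
\end{proof}

\begin{lem}\label{fold}
Suppose that $G$ has no triangle and does not satisfy (c). Then $G$ is bipartite,
and any two vertices in the same part have a common neighbour.
\end{lem}

\begin{proof}
If $G$ is not bipartite, delete a vertex from a shortest odd cycle. This leaves
an induced path of odd length whose ends have a common neighbour. Fold the path
onto an edge. Its ends go to the two ends of the edge, so $(*)$ yields a
triangle, a contradiction.

As (c) fails, $G$ therefore has an induced even cycle of length at least $6$, or
an induced $\ts$. Delete any vertex from the former, or a vertex of degree $3$
from the latter. This leaves an induced path $P$ of even length at least $4$
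whose ends have a common neighbour. We can map $P$ onto any path of length $4$
in $G$, ends to ends, by going back and forth along the last edge as often as
needed. So by $(*)$ no two vertices of $G$ are at distance $4$. Hence every
component has diameter at most $3$, and distinct vertices in the same part are
at distance $2$.
\end{proof}

\begin{lem}\label{crown}
Under the hypotheses of Lemma~\ref{fold}, if a part of $G$ has no common
neighbour, then the component containing it is a crown.
\end{lem}

\begin{proof}
Within this part, take a minimal set $X=\{x_1,\dots,x_n\}$ with no common
neighbour. By Lemma~\ref{fold}, $n\ge3$. Let $y_i$ be a common neighbour of
$X\setminus\{x_i\}$, and put $Y=\{y_1,\dots,y_n\}$. Then $y_i\nsim x_i$, so the
$y_i$ are distinct and $X\cup Y$ induces $\Cr_n$.

We claim that no vertex of $Y$ has a neighbour outside $X$. Suppose, say, that
$y_1\sim x\notin X$. By Lemma~\ref{fold}, $x$ and $x_1$ have a common neighbour
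$y$, necessarily different from $y_1$. The set
\[
A=X\cup\{x\}\cup\{y,y_2,\dots,y_n\}
\]
is connected, since $n\ge3$. The neighbours of $x$ in $A$ are among
$y,y_2,\dots,y_n$, all of which are adjacent to $x_1$. So sending $x$ to $x_1$
and fixing the rest of $A$ is a homomorphism. It maps
$N(y_1)\cap A=\{x,x_2,\dots,x_n\}$ onto $X$, contradicting $(*)$. This proves
the claim.

It follows that $Y$ has no common neighbour either. The preceding paragraph
therefore applies with $X$ and $Y$ exchanged, and no vertex of $X$ has a
neighbour outside $Y$. Thus $X\cup Y$ is a component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed graphs are $\CHH$ by Lemmas~\ref{tree}, \ref{squares} and \ref{de}.
Conversely, let $G$ be $\CHH$ without isolated vertices, and suppose that (b),
(c) and (d) all fail. By Lemmas~\ref{block}, \ref{fold} and \ref{crown}, $G$ is
bipartite, some component is a crown, and in every component that is not a crown
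each part has a common neighbour.

Take a component $C\cong\Cr_n$ with $n$ least, labelled as in
Section~\ref{secintro}, and let $H$ be any component not isomorphic to $C$.
Whether or not $H$ is a (larger) crown, every $n$-subset of a part of $H$ has a
common neighbour. Suppose that $H$ has an induced $\PCM(n)$ subgraph, again
labelled as in Section~\ref{secintro}. Then $z_i\mapsto x_i$, $w_j\mapsto y_j$
is a homomorphism from this subgraph to $C$. An extension of it sends a common
neighbour of $\{w_1,\dots,w_n\}$ to a common neighbour of $\{y_1,\dots,y_n\}$,
and there is none. So $H$ is $\PCM(n)$-free. In particular $H$ is not a larger
crown, since that would contain an induced $\Cr_n$. Hence (e) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conn}]
For a connected graph, cases (a)--(e) of Theorem~\ref{main} give (i)--(v)
respectively. The only graphs of (ii) not covered by (b) are the $K_2$-treelike
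ones; these are trees, and satisfy (c).
\end{proof}

\section{The class of $\PCM(n)$-free graphs}\label{secPCM}

Lockett remarks in \cite[Section 6]{lo} that the condition in (e) is awkward to
check from its definition. Lemma~\ref{pcm} gives a polynomial-time test. Let $H$
be a connected bipartite graph with parts $Z,W$, and let $n\ge3$. For as long as
possible, delete a vertex of $Z$ that is adjacent to all vertices of $W$ in its
current component. An induced $\PCM(n)$ graph with $w_1,\dots,w_n\in W$ never
loses a vertex, since each $z_i$ has the non-neighbour $w_i$ in its component.
On the other hand, when the process stops, the proof of Lemma~\ref{pcm} finds
such a subgraph in any component with at least $n$ vertices in $W$. Thus $H$ is
$\PCM(n)$-free exactly when no such component remains, both for this process and
for the one with $Z$ and $W$ exchanged.

Most of the maps used to prove completeness may identify vertices. Our arguments
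therefore do not address the further problems posed in \cite[Section 7]{lo}, in
which only monomorphisms or only isomorphisms are required to extend to
endomorphisms.

\begin{thebibliography}{9}

\bibitem{cn} P.~J.~Cameron and J.~Ne\v{s}et\v{r}il, Homomorphism-homogeneous
relational structures, \emph{Combin. Probab. Comput.} 15 (2006), 91--103.

\bibitem{di} R.~Diestel, \emph{Graph Theory}, 4th edition, Graduate Texts in
Mathematics 173, Springer, 2010.

\bibitem{fr} R.~Fra\"iss\'e, Sur certaines relations qui g\'en\'eralisent
l'ordre des nombres rationnels, \emph{C. R. Acad. Sci. Paris} 237 (1953),
540--542.

\bibitem{gar} A.~Gardiner, Homogeneous graphs, \emph{J. Combin. Theory Ser. B}
20 (1976), 94--102.

\bibitem{gar78} A.~Gardiner, Homogeneity conditions in graphs,
\emph{J. Combin. Theory Ser. B} 24 (1978), 301--310.

\bibitem{gm} R.~Gray and D.~Macpherson, Countable connected-homogeneous graphs,
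\emph{J. Combin. Theory Ser. B} 100 (2010), 97--118.

\bibitem{ham} M.~Hamann, Countable connected-homogeneous digraphs,
arXiv:1311.6016 (2013).

\bibitem{lo} D.~C.~Lockett, Connected-homomorphism-homogeneous graphs,
arXiv:1207.4373 (2012).

\end{thebibliography}

\end{document}
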